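\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\Ass}{\mathscr{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\Net}{\mathcal{N}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{$P$-associahedra and Laurent phenomenon algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Galashin asked whether $P$-associahedra are related to the cluster complexes of
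Laurent phenomenon (LP) algebras. We settle this question for posets in which
every interval is a chain: the $P$-associahedron is the exchange polytope of an
LP algebra if and only if the Hasse diagram of $P$ is distance-hereditary. The
cluster variables are contractions of a tensor network on a tree. The converse
comes from a five-element poset whose associahedron is not a face of any exchange
polytope. We also realize all omnitruncated products of simplices, including type
$B$ permutohedra. These constructions give LP algebras of finite type and of
arbitrary rank whose exchange polytopes are neither nestohedra nor generalized
associahedra.
\end{abstract}

\maketitle

\section{Introduction}
Cluster algebras of finite type are classified by Dynkin diagrams, and their seeds
are the vertices of \emph{generalized associahedra}~\cite{FZ,CFZ}. Lam and
Pylyavskyy~\cite{LP} introduced \emph{Laurent phenomenon (LP) algebras}, in which
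exchange binomials are replaced with arbitrary irreducible polynomials. They
classified the finite types in rank two, and showed in~\cite{LPlin} that every
\emph{graph associahedron}~\cite{CD} comes from an LP algebra.

Galashin~\cite{Gal} attached a simple polytope $\Ass(P)$ to each connected poset
$P$, and asked whether these polytopes have a similar
interpretation~\cite[Question~1.7]{Gal}. There is a good reason to hope so. The
two-dimensional faces of $\Ass(P)$ have $4$, $5$, $6$, or $8$ sides, and apart from
the triangle, these are exactly the polygons that arise from LP algebras of rank two.
Later work has addressed the realizations~\cite{Sack,MPP} and the face
numbers~\cite{NS} of $\Ass(P)$. In this paper, we show that $\Ass(P)$ does not always
come from an LP algebra, and we determine exactly when it does for diamond-free
posets. We state the results for finite posets in
Sections~\ref{sec:intro:def}--\ref{sec:intro:main} and turn to the affine case in
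Section~\ref{sec:intro:aff}.

\subsection{Exchange polytopes}\label{sec:intro:def}
Let $(P,\preceq)$ be a finite connected poset with $|P|\geq3$. We write $a\lessdot b$
for its covering relations. Following~\cite{Gal}, a \emph{pipe} is a nonempty subset of
$P$ which is order-convex and connected in the Hasse diagram. For disjoint pipes
$\tau,\tau'$, write $\tau\to\tau'$ if some element of $\tau$ lies below some element of
$\tau'$. A \emph{piping} is a set of pairwise nested or disjoint pipes on which the
relation $\to$ has no cycles. A pipe $\tau$ is \emph{proper} if $1<|\tau|<|P|$. The
\emph{$P$-associahedron} $\Ass(P)$ is a simple polytope of dimension $|P|-2$ with one
facet for each proper pipe, in which a set of facets has a common point if and only if
the corresponding pipes form a piping~\cite[Theorem~1.2]{Gal}.

LP algebras are reviewed in Section~\ref{sec:LP}. Their cluster variables are always
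considered up to units of the coefficient ring.

\begin{definition}
A simple polytope $Q$ is an \emph{exchange polytope} if there is an LP algebra and a
bijection between its cluster variables and the facets of $Q$ under which the clusters
correspond to the sets of facets meeting at a vertex.
\end{definition}

\subsection{Main results}\label{sec:intro:main}
A \emph{minor} of $P$ is a poset obtained from $P$ by repeatedly restricting to a pipe
or contracting a covering relation. Let $H$ be the poset on $\{1,2,3,4,5\}$ with covering
relations
\begin{equation}\label{eq:H}
  1\lessdot 2\lessdot 3,\qquad 4\lessdot 3,\qquad 4\lessdot 5,\qquad 1\lessdot 5.
\end{equation}

\begin{theorem}\label{thm:H}
If $H$ is a minor of $P$, then $\Ass(P)$ is not an exchange polytope.
\end{theorem}

No smaller poset has this property, since for $|P|\leq4$ the polytope $\Ass(P)$ is a
segment, a pentagon, a hexagon, or an octagon.

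We call $P$ \emph{diamond-free} if all of its intervals are chains. Examples include all
posets with no three-element chain, and all posets whose Hasse diagram is a tree. A
connected graph is \emph{distance-hereditary} if its induced paths are shortest paths. By
the results of Bandelt and Mulder~\cite{BM}, the following are equivalent for a connected
triangle-free graph $G$ with at least two vertices:
\begin{itemize}
\item $G$ is distance-hereditary;
\item $G$ is built from one edge by repeatedly adding a pendant vertex or a \emph{twin},
  that is, a new vertex with the same neighbors as an existing one;
\item $G$ has no induced cycle of length at least $5$ and no induced \emph{domino} (two
  $4$-cycles sharing an edge).
\end{itemize}

\begin{theorem}\label{thm:main}
For a diamond-free poset $P$, the following are equivalent.
\begin{enumerate}[label=\normalfont(\roman*)]
\item\label{main:LP} $\Ass(P)$ is an exchange polytope.
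\item\label{main:H} $H$ is not a minor of $P$.
\item\label{main:DH} The Hasse diagram of $P$ is distance-hereditary.
\end{enumerate}
\end{theorem}

The algebra in \ref{main:LP} is explicit. We encode the Hasse diagram by a trivalent tree
with leaf set $P$, and place a generic $2\times2\times2$ tensor at each node and a vector
on each edge. The cluster variable of a pipe $\tau$ is the contraction of the subtree
spanned by $\tau$; see Definition~\ref{dfn:Y}.

\begin{example}\label{ex:Kmn}
Let $K_{m,n}$ consist of $m$ minimal elements, each lying below all of $n$ maximal
elements. By Theorem~\ref{thm:main}, $\Ass(K_{m,n})$ is an exchange polytope. The polygon
$\Ass(K_{2,2})$ is an octagon, as in type $G_2$. A nestohedron has no octagonal faces, and
in a generalized associahedron, every $3$-face containing an octagon is a prism. On the
other hand, $\Ass(K_{2,3})$ has $20$ facets, three of which are octagons. Thus for
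$m\geq2$ and $n\geq3$, we obtain finite types that belong to neither family.
\end{example}

\begin{example}
A Boolean lattice of rank at least $3$ has a pipe whose Hasse diagram is a $6$-cycle with
three minimal elements. Contracting one of its edges gives $H$, so the associahedron of
such a lattice is not an exchange polytope.
\end{example}

\begin{remark}
If the Hasse diagram of $P$ is a tree, then $\Ass(P)$ is the graph associahedron of its
line graph~\cite{LA,MPP}. In this case, \ref{main:LP} was known from~\cite{LPlin}, where
the cluster variables are principal minors of a matrix.
\end{remark}

Theorem~\ref{thm:H} applies to every poset, but we do not obtain a classification for
posets that contain diamonds.

\begin{question}
Is the class of all posets $P$ for which $\Ass(P)$ is an exchange polytope described by
finitely many forbidden minors?
\end{question}

\subsection{Type $B$ permutohedra}\label{sec:intro:aff}
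The two basic examples of the \emph{affine poset cyclohedra} of~\cite[Section~4]{Gal} are
the cyclohedron and the type $B$ permutohedron. The first is a generalized associahedron.
The second is covered by our last result. The \emph{omnitruncation} of a polytope is the
simple polytope dual to the barycentric subdivision of its boundary.

\begin{theorem}\label{thm:omni}
The omnitruncation of any product of simplices of positive dimension is an exchange
polytope. In particular, so is the type $B$ permutohedron, which is the omnitruncation of
a cube.
\end{theorem}

\section{Laurent phenomenon algebras}\label{sec:LP}

\subsection{Seeds and mutation}
We recall the definitions from~\cite[Sections~2--3]{LP}. Let $S\supseteq\Z$ be a unique
factorization domain (UFD). A \emph{seed} of rank $n$ consists of a \emph{cluster}
$x_1,\dots,x_n$ of elements of a field that are algebraically independent over $S$,
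together with \emph{exchange polynomials} $F_1,\dots,F_n\in S[x_1,\dots,x_n]$. Each $F_i$
must be irreducible, not divisible by any variable, and independent of $x_i$.

There are unique integers $a_j\leq0$ for which $\hat F_i:=F_i\prod_{j\neq i}x_j^{a_j}$
satisfies the following condition:
\begin{equation}\label{eq:hat}
  \text{for all $j\neq i$,}\quad \hat F_i|_{x_j\leftarrow F_j/X}\ \text{ is a Laurent
  polynomial not divisible by $F_j$.}
\end{equation}
Here $X$ is a new variable. The \emph{mutation} at $i$ replaces $x_i$ with
$x_i':=\hat F_i/x_i$. It keeps $F_i$, as well as each $F_j$ that is independent of $x_i$.
If $F_j$ involves $x_i$, then $h:=\hat F_i|_{x_j\leftarrow0}$ is well defined and nonzero,
and $F_j$ is replaced with the polynomial obtained from
\begin{equation}\label{eq:mut}
  G_j:=F_j|_{x_i\leftarrow h/x_i'}
\end{equation}
by removing all factors shared with $h$ and multiplying by a Laurent monomial, so that the
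result is a polynomial not divisible by any variable. Seeds are considered up to rescaling
the $x_i$ and the $F_i$ by units of $S$. An \emph{LP algebra} is generated over $S$ by the
clusters in one mutation class of seeds. Every cluster variable is a Laurent polynomial in
every cluster~\cite[Theorem~5.1]{LP}.

We will use the classification in rank two, in the following form.

\begin{theorem}[{\cite[Sections~3 and~6]{LP}}]\label{thm:rank2}
Fix a seed and indices $i\neq j$, and let $w:=\deg_{x_j}F_i\cdot\deg_{x_i}F_j$. The number
of clusters obtained by mutating only at $i$ and $j$ equals $3$ or $4$ if $w=0$. It equals
$5$, $6$, $8$ if $w=1,2,3$, respectively, and it is infinite if $w\geq4$.
\end{theorem}

\begin{remark}
To pass to rank two, one freezes the other $n-2$ variables, which makes them units. This
does not identify distinct cluster variables. Indeed, suppose that two of the variables
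in question satisfy $y=Mx$ for a Laurent monomial $M$ in the frozen variables. Take a seed
containing $x$ and the frozen variables, and mutate it at a frozen variable. The Laurent
property of $y$ shows that the exponent of this variable in $M$ is nonnegative. By
symmetry, it is zero.
\end{remark}

\subsection{A criterion}
The following proposition lets us avoid computing exchange polynomials. Factoriality plays
a similar role for cluster algebras in~\cite{GLS}.

\begin{proposition}\label{prop:crit}
Let $\Z\subseteq S\subseteq R$ be UFDs and let $Q$ be a simple polytope of dimension
$n\geq1$. Suppose that the facets $\phi$ of $Q$ are labeled by pairwise non-associate prime
elements $Y_\phi\in R$. For a face $\sigma$ of $Q$, let
$L_\sigma:=S[Y_\phi^{\pm1}\mid \phi\supseteq\sigma]\subseteq\Frac(R)$. Assume that
\begin{enumerate}[label=\normalfont(\alph*)]
\item\label{crit:v} for each vertex $v$, the elements $Y_\phi$ with $\phi\ni v$ are
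  algebraically independent over $S$, and $R\subseteq L_v$;
\item\label{crit:e} for each edge $\sigma$, we have $Y_\phi Y_{\phi'}\in L_\sigma$, where
  $\phi,\phi'$ are the two facets that meet $\sigma$ in a single endpoint.
\end{enumerate}
Then $Q$ is the exchange polytope of an LP algebra over $S$ with cluster variables $Y_\phi$.
\end{proposition}

\begin{proof}
By \ref{crit:v}, each $L_v$ is both a Laurent polynomial ring over $S$ and a localization
of $R$. The elements $Y_\phi$ with $\phi\not\ni v$ remain pairwise non-associate primes in
$L_v$.

Fix a vertex $v$, and let $x_1,\dots,x_n$ be the labels of the facets through $v$. Let
$v_i$ be the adjacent vertex at which $x_i$ is replaced with another label $x_i'$. By
\ref{crit:e}, $E_i:=x_ix_i'$ is a Laurent polynomial in the $x_k$ with $k\neq i$, and it is
prime in $L_v$. Write $E_i=M_iF_i$, where $M_i$ is a Laurent monomial and $F_i$ is a
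polynomial not divisible by any variable. Then the $x_i$ and the $F_i$ form a seed $t_v$.

We first show that $E_i=\hat F_i$. Let $j\neq i$. Setting $X:=x_j'/M_j$ identifies
$E_i|_{x_j\leftarrow F_j/X}$ with the expansion of $E_i\in R$ in the Laurent polynomial
ring $L_{v_j}$. In this ring, $F_j$ is associate to the prime $x_j$, which divides neither
$x_i$ nor $x_i'$. Thus $E_i$ satisfies~\eqref{eq:hat}. The exponent of $x_j$ in $M_i$ is
nonpositive, since otherwise the substitution would be divisible by $F_j$. It follows that
mutating $t_v$ at $i$ produces the cluster of $t_{v_i}$.

It remains to compare the exchange polynomials. Denote those of $t_{v_i}$ by $F_j'$. Clearly,
$F_i'=F_i$. Fix $j\neq i$, and let
\[
  \kappa:=\Frac(R/x_jR),\qquad A:=S[x_k^{\pm1}\mid k\neq i,j].
\]
Since $\kappa$ is also the fraction field of $L_{v_j}/(F_j)$, the kernel of the map
$A[x_i^{\pm1}]\to\kappa$ is generated by $F_j$. In the same way, the kernel of
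$A[(x_i')^{\pm1}]\to\kappa$ is generated by $F_j'$.

If $F_j$ is independent of $x_i$, then it lies in the second kernel. Since it is irreducible,
it equals $F_j'$ up to a unit of $S$, as required.

Suppose that $F_j$ involves $x_i$. Then $A$ embeds in $\kappa$, so its nonzero elements have
$x_j$-adic valuation $0$. The element $E_i=x_ix_i'\in A[x_j^{\pm1}]$ also has valuation $0$.
Hence the lowest power of $x_j$ that occurs in $E_i$ is $x_j^0$, and $x_ix_i'=h$ in $\kappa$,
where $h:=E_i|_{x_j\leftarrow0}\neq0$. Therefore $F_j'$ divides the Laurent polynomial $G_j$
in~\eqref{eq:mut}. Neither $F_j$ nor $F_j'$ divides $h$. The substitution
$x_i\leftarrow h/x_i'$ is an isomorphism
$A[h^{-1}][x_i^{\pm1}]\to A[h^{-1}][(x_i')^{\pm1}]$, so $G_j$ is prime in the second ring.
Thus $G_j/F_j'$ is a unit of that ring: up to a unit of $S$, it is a Laurent monomial times
a product of prime factors of $h$. This is the mutation rule.

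We have shown that $t_{v_i}$ is the mutation of $t_v$ at $i$. Since the graph of $Q$ is
connected, the seeds $t_v$ form one mutation class.
\end{proof}

\section{Tensor networks}\label{sec:net}
In this section, we prove the implication \ref{main:DH}$\Rightarrow$\ref{main:LP} of
Theorem~\ref{thm:main}. We assume that $P$ is diamond-free and that its Hasse diagram is
distance-hereditary, and we set $n:=|P|-2$.

\subsection{Networks and pipes}
A \emph{network} is a tree with leaf set $P$ in which every other vertex has degree $3$.
These other vertices are called \emph{nodes}. At each node, one of the three edges is chosen
as its \emph{output}, and the other two are its \emph{inputs}. An edge may be the output of
both, one, or neither of its endpoints. The next lemma is the familiar description of
bipartite distance-hereditary graphs by their split trees; see~\cite{GP}.

\begin{lemma}\label{lem:net}
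There is a network $\Net$ such that two elements of $P$ are adjacent in the Hasse diagram if
and only if the path joining them in $\Net$ contains the output of each of its nodes.
\end{lemma}

\begin{proof}
Start from a single edge. When a vertex $q$ is added as a pendant vertex at $p$ or as a twin
of $p$, replace the leaf $p$ with a node adjacent to two new leaves $p$ and $q$. In the first
case, let the output of this node be the edge leading to $p$. In the second case, let it be
the old edge.
\end{proof}

Fix such a network. For a pipe $\tau$, let $\Net_\tau$ be the smallest subtree containing the
leaves in $\tau$. An edge is \emph{external} to $\tau$ if it is incident to a node of
$\Net_\tau$ but does not belong to $\Net_\tau$.

\begin{lemma}\label{lem:subtrees}\
\begin{enumerate}[label=\normalfont(\roman*)]
\item\label{sub:out} For each pipe $\tau$, the tree $\Net_\tau$ contains the outputs of all of
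  its nodes.
\item\label{sub:disj} If $\tau,\tau'$ are disjoint pipes in a piping, then $\Net_\tau$ and
  $\Net_{\tau'}$ have no common vertex.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{sub:out}: A node of $\Net_\tau$ divides $\tau$ into two or three nonempty parts. Since
$\tau$ is connected, some edge of the Hasse diagram joins two different parts. The
corresponding path in $\Net_\tau$ contains the output of the node.

\ref{sub:disj}: A common vertex would be a node having degree at least $2$ in both subtrees, so
the subtrees would share an edge $\eps$. By connectivity, there are Hasse edges $ab$ in $\tau$
and $a'b'$ in $\tau'$, with $a,a'$ on one side of $\eps$ and $b,b'$ on the other. By
Lemma~\ref{lem:net}, $ab'$ and $a'b$ are Hasse edges as well. In the Hasse diagram of a
diamond-free poset, the edges of a $4$-cycle alternately go up and down. We may thus assume
that $a,a'\prec b,b'$. This gives $\tau\to\tau'\to\tau$, a contradiction.
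\end{proof}

Let $\T$ be the piping that labels a face of $\Ass(P)$. Adding $P$ and all singletons to $\T$,
we obtain a piping $\widehat\T$, which is a rooted tree under inclusion. For a vertex of
$\Ass(P)$, we have $|\T|=n$, so this tree is binary. For an edge of $\Ass(P)$, one pipe has three
children, and all other non-singleton pipes have two. The three children can be numbered
$I_1,I_2,I_3$ so that the endpoints of the edge are obtained by adding $I_1\cup I_2$ and
$I_1\cup I_3$ to $\T$.

\subsection{Cluster variables}
We work with vectors having two coordinates. Let $e,f$ be the standard basis and let $[u,v]$
denote the determinant, so that $[e,f]=1$. We attach the following data to $\Net$, using distinct
indeterminates throughout:
\begin{itemize}
\item to each node $\nu$, a bilinear map $B_\nu$ from pairs of vectors to vectors, with eight
  indeterminate coefficients and with one argument for each input of $\nu$;
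\item to each edge $\eps$ joining two nodes, a vector $m_\eps$ with two indeterminate coordinates;
\item to the edge $\eps$ at a leaf $p$, the vector $m_\eps:=x_pe+f$, where $x_p$ is an
  indeterminate.
\end{itemize}
Let $R_0$ be the polynomial ring over $\Z$ in these indeterminates. Since $\Net$ has $n$ nodes,
the number of indeterminates is
\begin{equation}\label{eq:count}
  8n+2(n-1)+(n+2)=11n.
\end{equation}
For a node $\nu$ with output $\eps$ and inputs $\eps',\eps''$, define a vector $\beta_\nu$ by
\begin{equation}\label{eq:node}
  m_\eps=B_\nu(m_{\eps'},m_{\eps''})+\beta_\nu.
\end{equation}
Let $S_0\subseteq R_0$ be the subring generated by the $10n$ entries of the $B_\nu$ and the
$\beta_\nu$. Thus we regard~\eqref{eq:node} as a system of equations for the vectors $m_\eps$,
with coefficients in $S_0$.

Each node carries the trilinear form $(u,v,w)\mapsto[u,B_\nu(v,w)]$. It has one slot for each
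incident edge, with $u$ in the output slot. Each leaf carries the linear form $[e,\cdot\,]$. To
\emph{contract} an edge is to insert $e\otimes f-f\otimes e$ into its two slots. This is defined up
to sign, and signs will play no role. Contracting a slot with a linear form $[\xi,\cdot\,]$ amounts
to inserting $\pm\xi$ into that slot.

\begin{definition}\label{dfn:Y}
Let $\tau$ be a pipe with $|\tau|\geq2$. Take the forms at the nodes and leaves of $\Net_\tau$,
contract all edges of $\Net_\tau$, and insert $m_\eps$ into the slot of each external edge $\eps$.
We denote the result by $Y_\tau\in R_0$. For a singleton $\tau$, we set $Y_\tau:=1$.
\end{definition}

\begin{example}
For the zigzag $1\prec3\succ2\prec4$, the network has two nodes, whose outputs lead to the leaves
$3$ and $2$. Let $m$ be the vector on the middle edge. Up to sign, $Y_{13}=[e,B(e,m)]$ and
$Y_{24}=[e,B'(e,m)]$. These are linear forms in $m$ with determinant $\pm Y_P$.

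For $K_{2,2}$, with $1,2\prec3,4$, the middle edge is the output of both nodes. Write $m_p=x_pe+f$.
Up to sign, $Y_{13}=[B(e,m_2),B'(e,m_4)]$ and $Y_{123}=[B(e,e),B'(e,m_4)]$.
\end{example}

\begin{lemma}\label{lem:prime}
The elements $Y_\tau$ with $|\tau|\geq2$ are pairwise non-associate primes of $R_0$.
\end{lemma}

\begin{proof}
Expand $Y_\tau$ as a polynomial in the coefficients of the maps $B_\nu$. A term is specified by
choosing $e\otimes f$ or $f\otimes e$ on each edge between two nodes of $\Net_\tau$, and a basis
vector on each external edge. Distinct choices give distinct monomials. Up to sign, the coefficient
of a monomial is a product of one coordinate of each external vector. These coefficients have no
common factor.

Suppose that $Y_\tau=gh$. For each node $\nu$ of $\Net_\tau$, the polynomial $Y_\tau$ is homogeneous
of degree one in $B_\nu$, so $B_\nu$ occurs in exactly one of $g,h$. If both factors contain some
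$B_\nu$, then there are adjacent nodes $\nu,\nu'$ with $B_\nu$ in $g$ and $B_{\nu'}$ in $h$. Each
factor has a monomial with $e$ in its slot of the edge $\nu\nu'$. Hence $gh$ has a monomial with
$e\otimes e$ on this edge, which is impossible. So one of the factors contains no $B_\nu$. It divides
all of the above coefficients and is therefore a unit.

Finally, $Y_\tau$ determines the nodes of $\Net_\tau$. A leaf $p$ belongs to $\tau$ if and only if it
is adjacent to one of these nodes and $x_p$ does not occur in $Y_\tau$.
\end{proof}

Since $P$ has no external edges, $Y_P\in S_0$. We set
\[
  S:=S_0[Y_P^{-1}],\qquad R:=R_0[Y_P^{-1}].
\]
By Lemma~\ref{lem:prime}, the proper pipes label pairwise non-associate primes of the UFD $R$.

\subsection{The Laurent property}
Let $\tau$ be a pipe and let $\eps$ be an edge of $\Net_\tau$. If we leave $\eps$ uncontracted in
Definition~\ref{dfn:Y}, then its two sides give linear forms $[\xi,\cdot\,]$ and $[\eta,\cdot\,]$, and
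\begin{equation}\label{eq:cut}
  Y_\tau=\pm[\xi,\eta].
\end{equation}
We call $\xi$ and $\eta$ the \emph{vectors of the two sides} of $\eps$. Given a ring
$S\subseteq A\subseteq\Frac(R)$, we say that $\tau$ is \emph{defined over $A$} if the vectors on all
edges external to $\tau$ have coordinates in $A$. In this case, $\xi,\eta\in A^2$.

\begin{lemma}\label{lem:transport}
Let $I\subsetneq\tau$ be pipes such that $\tau$ is defined over $A$ and $Y_I\in A$. Let $\eps$ be an
edge of $\Net_\tau$ separating $I$ from $\tau\setminus I$, and let $\xi$ be the vector of the side
containing $I$. Then $[\xi,m_\eps]\in A$.
\end{lemma}

\begin{proof}
The side containing $I$ consists of $\Net_I$ and a path leading from it to $\eps$. We use induction on
the length of this path. If $\eps$ is incident to $\Net_I$, then $[\xi,m_\eps]=\pm Y_I$. For $|I|\geq2$
this is Definition~\ref{dfn:Y}, and for $I=\{p\}$ it is the identity $[e,x_pe+f]=1$.

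Otherwise, let $\nu$ be the endpoint of $\eps$ closer to $I$. Let $\eps'$ be the preceding edge of the
path and let $\xi'$ be the vector of its side containing $I$, so that $[\xi',m_{\eps'}]\in A$. The
third edge at $\nu$ is external to $\tau$, and it is an input by Lemma~\ref{lem:subtrees}\ref{sub:out}.
Inserting its vector into $B_\nu$ gives a $2\times2$ matrix $M$ over $A$. If $\eps$ is the output of
$\nu$, then $\xi=\pm M\xi'$, and~\eqref{eq:node} gives
\[
  \pm[\xi,m_\eps]=[M\xi',Mm_{\eps'}+\beta_\nu]=\det(M)\,[\xi',m_{\eps'}]+[M\xi',\beta_\nu]\in A.
\]
If $\eps'$ is the output of $\nu$, then
\[
  \pm[\xi,m_\eps]=[\xi',Mm_\eps]=[\xi',m_{\eps'}]-[\xi',\beta_\nu]\in A.\qedhere
\]
\end{proof}

For a piping $\T$ consisting of proper pipes, let $L_\T:=S[Y_\tau^{\pm1}\mid\tau\in\T]$.

\begin{lemma}\label{lem:descend}
Suppose that $\tau\in\widehat\T$ is defined over $L_\T$ and has exactly two children $I,J$. Then
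$m_\eps\in L_\T^2$ for each edge $\eps$ of $\Net_\tau$ outside $\Net_I\cup\Net_J$. In particular, $I$ and
$J$ are defined over $L_\T$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:subtrees}\ref{sub:disj}, these edges form a path joining $\Net_I$ to $\Net_J$, so each
of them separates $I$ from $J$. Let $\xi,\eta$ be the vectors of the two sides of $\eps$. Cramer's rule
reads
\[
  [\xi,\eta]\,m_\eps=[\xi,m_\eps]\,\eta-[\eta,m_\eps]\,\xi.
\]
The right hand side lies in $L_\T^2$ by Lemma~\ref{lem:transport}, and $[\xi,\eta]$ is a unit of $L_\T$
by~\eqref{eq:cut}. For the last claim, note that an edge external to $I$ or to $J$ either is external to
$\tau$ or lies on the path.
\end{proof}

\begin{proposition}\label{prop:vertex}
The ring $S$ is a UFD. If $\T$ labels a vertex of $\Ass(P)$, then the elements $Y_\tau$ with $\tau\in\T$
are algebraically independent over $S$, and $R\subseteq L_\T$.
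\end{proposition}

\begin{proof}
The pipe $P$ is defined over $L_\T$, so we can apply Lemma~\ref{lem:descend} to all non-singleton pipes
of the binary tree $\widehat\T$, starting from the root. Every edge $\eps$ of $\Net$ is treated at the
smallest pipe $\tau\in\widehat\T$ for which $\eps$ belongs to $\Net_\tau$. Thus all vectors $m_\eps$ lie in
$L_\T^2$, and $R\subseteq L_\T$.

Consequently, $\Frac(R)$ is generated by the $10n$ generators of $S_0$ together with the $n$ elements
$Y_\tau$. By~\eqref{eq:count}, these $11n$ elements are algebraically independent. In particular, $S_0$ is
a polynomial ring over $\Z$, and $S$ is a UFD.
\end{proof}

\subsection{Exchange relations}

\begin{proposition}\label{prop:edge}
Let $\T$ label an edge of $\Ass(P)$, and let $I_1\cup I_2$ and $I_1\cup I_3$ be the two pipes exchanged
along this edge. Then $Y_{I_1\cup I_2}Y_{I_1\cup I_3}\in L_\T$.
\end{proposition}

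\begin{proof}
Let $\tau:=I_1\cup I_2\cup I_3\in\widehat\T$. All pipes strictly above $\tau$ in $\widehat\T$ have two
children, so $\tau$ is defined over $L_\T$ by Lemma~\ref{lem:descend}.

By Lemma~\ref{lem:subtrees}\ref{sub:disj}, the tree $\Net_\tau$ consists of $\Net_{I_2}$,
$\Net_{I_1\cup I_3}$, and a path from the former to the latter. Let $\eps_2$ be the last edge of this path,
and let $\nu_2$ be its endpoint in $\Net_{I_1\cup I_3}$. By Lemma~\ref{lem:subtrees}\ref{sub:out}, $\eps_2$
is an input of $\nu_2$. Let $\xi_2$ be the vector of the side of $\eps_2$ containing $I_2$, and write
$m_2:=m_{\eps_2}$. Define $\eps_3,\nu_3,\xi_3,m_3$ symmetrically.

Remove $\eps_2$, $\eps_3$, and their sides containing $I_2$ and $I_3$ from the contraction that defines
$Y_\tau$. What remains is a bilinear form $q$ with coefficients in $L_\T$, and
\[
  Y_\tau=\pm q(\xi_2,\xi_3),\qquad Y_{I_1\cup I_2}=\pm q(\xi_2,m_3),\qquad
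  Y_{I_1\cup I_3}=\pm q(m_2,\xi_3).
\]
By the multiplicativity of $2\times2$ determinants,
\begin{equation}\label{eq:exchange}
  q(\xi_2,m_3)\,q(m_2,\xi_3)=q(\xi_2,\xi_3)\,q(m_2,m_3)-\det(q)\,[\xi_2,m_2]\,[\xi_3,m_3].
\end{equation}
The two brackets lie in $L_\T$ by Lemma~\ref{lem:transport}. It remains to show that $q(m_2,m_3)\in L_\T$.

If $\nu_2\neq\nu_3$, then all nodes of the remaining tree have degree at least $2$, so this tree is
$\Net_{I_1}$. Hence $q(m_2,m_3)=\pm Y_{I_1}$. If $\nu_2=\nu_3=\nu$, then the output $\eps_1$ of $\nu$
separates $I_1$ from $I_2\cup I_3$. Let $\xi_1$ be the vector of its side containing $I_1$.
By~\eqref{eq:node}, we have $q(m_2,m_3)=\pm[\xi_1,m_{\eps_1}-\beta_\nu]$, which lies in $L_\T$ by
Lemma~\ref{lem:transport}.
\end{proof}

Lemma~\ref{lem:prime} and Propositions~\ref{prop:vertex} and~\ref{prop:edge} verify all assumptions of
Proposition~\ref{prop:crit}. This proves \ref{main:DH}$\Rightarrow$\ref{main:LP}.

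\section{The forbidden minor}

\subsection{Degrees around a square}
Let $Q$ be an exchange polytope. A mutation changes exactly one cluster variable, so it corresponds to
moving along an edge of $Q$. The two clusters at the ends of the edge determine $\hat F_i=x_ix_i'$, and hence
$F_i$, up to a unit. Thus each edge of $Q$ has a well-defined exchange polynomial.

Let $\sigma$ be an edge of a $2$-face $\phi$ of $Q$. Exactly one facet contains $\sigma$ but not $\phi$. Let
$d(\phi,\sigma)$ be the degree of the exchange polynomial of $\sigma$ in the cluster variable of that facet.
Set $w(\phi):=0,1,2,3$ when $\phi$ has $4,5,6,8$ sides, respectively. Theorem~\ref{thm:rank2} says that
\begin{equation}\label{eq:corner}
  d(\phi,\sigma)\,d(\phi,\sigma')=w(\phi)\quad\text{for any two consecutive edges $\sigma,\sigma'$ of $\phi$.}
\end{equation}
Call $\sigma$ \emph{light in $\phi$} if $d(\phi,\sigma)=1$, and \emph{heavy in $\phi$} otherwise.
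By~\eqref{eq:corner}, light and heavy edges alternate around every hexagon and every octagon.

\begin{lemma}\label{lem:square}
Consider a square in a $3$-face of $Q$. Let $\sigma_1,\dots,\sigma_4$ be its edges in cyclic order, and let
$\phi_k$ be the other $2$-face of this $3$-face containing $\sigma_k$. Assume that each $\phi_k$ has at least
five sides.
\begin{enumerate}[label=\normalfont(\roman*)]
\item\label{sq:same} If $w(\phi_1)=w(\phi_3)$, then $d(\phi_1,\sigma_1)=d(\phi_3,\sigma_3)$.
\item\label{sq:diff} Suppose that $\phi_3,\phi_4$ are pentagons and $\phi_1,\phi_2$ are not. Then $\sigma_1$ is
  light in $\phi_1$ if and only if $\sigma_2$ is heavy in $\phi_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $d_k:=d(\phi_k,\sigma_k)$ and $d_k^*:=w(\phi_k)/d_k$. We claim that
\begin{equation}\label{eq:alt}
  (d_1=d_3\text{ and }d_2^*=d_4^*)\qquad\text{or}\qquad(d_2=d_4\text{ and }d_1^*=d_3^*).
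\end{equation}
Take the seed at a vertex of the square. Let $x,z$ be the variables mutated along the square, and let $y$ be
the third variable mutated inside the $3$-face. By Theorem~\ref{thm:rank2}, we may assume that $F_x$ is
independent of $z$. Then the mutation at $z$ does not change $F_x$, and so it preserves $\deg_yF_x$. Thus the
numbers $d_k$ agree for the two edges of the square along which $x$ is mutated.

Next, we show that $\hat F_x$ is also independent of $z$. If not, then~\eqref{eq:hat} implies that $F_z$
divides $F_x$, so we may assume $F_z=F_x$. In this case, \eqref{eq:hat} gives $\hat F_x=MF_x/z$ and
$\hat F_z=MF_x/x$ for the same Laurent monomial $M$. Then $x'=z'$, which is impossible in a square.

Now consider the mutation at $x$. Either it does not change $F_y$, or it substitutes $h/x'$ for $x$, where
$h\neq0$ is independent of $x$ and $z$. In the latter case, the same powers of $z$ occur before and after the
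substitution, and removing factors of $h$ does not affect them. Since $z^0$ is one of these powers, the final
monomial factor does not involve $z$. So this mutation preserves $\deg_zF_y$. By~\eqref{eq:corner}, the numbers
$d_k^*$ agree for the two edges along which $z$ is mutated. This proves~\eqref{eq:alt}.

Part \ref{sq:same} follows from either alternative in~\eqref{eq:alt}. In \ref{sq:diff}, we have
$d_3=d_3^*=d_4=d_4^*=1$. The first alternative says that $\sigma_1$ is light and $\sigma_2$ is heavy, and the
second says the opposite.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:H}}
The facet of $\Ass(P)$ labeled by a proper pipe $\tau$ is combinatorially equivalent to
$\Ass(\tau)\times\Ass(P/\tau)$; see the proof of~\cite[Corollary~2.7]{Gal}. Hence the associahedron of any
minor of $P$ is a face of $\Ass(P)$. It therefore suffices to show that $\Ass(H)$ is not a face of an exchange
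polytope.

We name the facets of $\Ass(H)$ by their pipes, which can be read off from~\eqref{eq:H}. The facets $123$, $234$,
$345$, $145$, $125$ are squares, and $15$, $34$, $1234$, $1235$, $1245$, $2345$ are pentagons. The facet $45$ is a
hexagon, and $12$ and $23$ are octagons. We need the following lists of neighbors, given in cyclic order.
\[
\begin{array}{c|l}
\text{facet}&\text{neighbors}\\\hline
123&12,\ 1234,\ 23,\ 1235\\
145&45,\ 23,\ 15,\ 1245\\
345&45,\ 12,\ 34,\ 2345\\
45&145,\ 23,\ 2345,\ 345,\ 12,\ 1245\\
12&123,\ 1234,\ 34,\ 345,\ 45,\ 1245,\ 125,\ 1235\\
23&123,\ 1235,\ 15,\ 145,\ 45,\ 2345,\ 234,\ 1234
\end{array}
\]
Suppose that $\Ass(H)$ is a face of an exchange polytope. For adjacent facets $\phi,\psi$ of $\Ass(H)$, let
$s(\phi,\psi):=1$ if $\phi\cap\psi$ is light in $\phi$, and let $s(\phi,\psi):=-1$ otherwise. Then
\begin{align*}
  s(12,123)&=s(23,123)=-s(23,145)=s(45,145)\\
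           &=-s(45,345)=s(12,345)=-s(12,123).
\end{align*}
The first equality is Lemma~\ref{lem:square}\ref{sq:same} for the square $123$. The third and the fifth are
Lemma~\ref{lem:square}\ref{sq:diff} for the squares $145$ and $345$. The other three compare edges that are three
steps apart in the faces $23$, $45$, and $12$. We have reached a contradiction.\qed

\subsection{Proof of Theorem~\ref{thm:main}}
We proved \ref{main:DH}$\Rightarrow$\ref{main:LP} in Section~\ref{sec:net}, and
\ref{main:LP}$\Rightarrow$\ref{main:H} is Theorem~\ref{thm:H}. For the remaining implication, we use the following
way of finding $H$ as a minor. It does not require the poset to be diamond-free.

\begin{lemma}\label{lem:findH}
Suppose that $a\lessdot m\lessdot b$ in $P$, that $C:=P\setminus\{a,m,b\}$ is connected, and that no element of
$C$ is comparable to $m$. If the sets
\[
  U:=\{c\in C\mid a\prec c\}\quad\text{and}\quad D:=\{c\in C\mid c\prec b\}
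\]
are nonempty and disjoint, then $H$ is a minor of $P$.
\end{lemma}

\begin{proof}
Note that $a$ is minimal and $b$ is maximal in $P$. We use induction on $|C|$. Suppose that $C$ contains a covering
relation $c\lessdot c'$ with $c\notin D$ or $c'\notin U$. Contract it. The new relations are of the form
$x\preceq y$, where $x\preceq c'$ and $c\preceq y$. None of them involves $m$. If some element of $C$ came to lie
between $a$ and $b$, we would have $a\prec c'$ and $c\prec b$, contrary to our choice. So the assumptions are
preserved, and we are done by induction.

Otherwise, every covering relation in $C$ goes from $D$ up to $U$. Since $C$ is connected and has at least two
elements, it is the disjoint union of the antichains $D$ and $U$, and it contains a covering relation
$c\lessdot c'$. Then $\{a,m,b,c,c'\}$ is a pipe isomorphic to $H$.
\end{proof}

Assume now that $P$ is diamond-free and that $H$ is not a minor of $P$. We first claim that no cycle of the Hasse
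diagram passes through an element $m$ using one lower cover and one upper cover of $m$.

If there were such a cycle, it would contain a path from some $u\prec m$ to some $w\succ m$ whose interior vertices
are incomparable to $m$. There is at least one interior vertex, since $w$ does not cover $u$. Among the elements
incomparable to $m$, let $C$ be the connected component containing these vertices. Let $\tau:=[u,w]\cup C$. This set
is connected. To check convexity, let $x\prec y\prec z$ with $x,z\in\tau$. We may assume that $x$ and $z$ are not both
in $[u,w]$, and by symmetry, that $z\in C$. Then $y\not\succeq m$. If $y\prec m$, then $x\notin C$, and so
$y\in[u,w]$. If $y$ is incomparable to $m$, then so is every element of $[y,z]$, and $y\in C$. Thus $\tau$ is a pipe.

The interval $[u,w]$ is a chain through $m$. Its part below $m$ is an order ideal of $\tau$, and its part above $m$ is
an order filter. Contract these two parts to elements $a$ and $b$. Then $U=\{c\in C\mid u\prec c\}$ contains the first
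interior vertex of our path, and $D=\{c\in C\mid c\prec w\}$ contains the last one. These sets are disjoint because
$C\cap[u,w]=\emptyset$. Lemma~\ref{lem:findH} now gives a contradiction, which proves the claim.

Thus the edges of every cycle alternately go up and down. It follows that every connected subset of $P$ is convex.
Indeed, a saturated chain that leaves the subset and then returns to it could be closed up to a cycle that does not
alternate.

Suppose that the Hasse diagram is not distance-hereditary. Since it is triangle-free, it contains an induced domino or
an induced cycle of length at least $5$, and the vertex set of this subgraph is a pipe. In the case of a domino,
contracting an edge opposite to the shared edge gives $H$. In the case of a cycle, the length is even and at least $6$.
Contract any edge to an element $m$, and let $a\lessdot m\lessdot b$ be its neighbors. The other elements form a path
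$C$ with at least two vertices, and $U$ and $D$ are its two endpoints. By Lemma~\ref{lem:findH}, $H$ is again a minor.
This contradiction proves \ref{main:H}$\Rightarrow$\ref{main:DH}.\qed

\section{Type $B$ permutohedra}
In this section, we prove Theorem~\ref{thm:omni}. Let $V=V_1\sqcup\dots\sqcup V_r$ with $|V_a|\geq2$, and let
$n:=|V|-r$. For $I\subseteq V$, write $I_a:=I\cap V_a$, and call $I$ \emph{admissible} if $I_a\neq V_a$ for all $a$. Let
$Q$ be the omnitruncation of the product of simplices of dimensions $|V_1|-1,\dots,|V_r|-1$. The facets of $Q$ are labeled
by nonempty admissible sets, and its faces by chains of such sets.

Take an indeterminate $x_p$ for each $p\in V$. For each $a$ and each $\emptyset\neq K\subsetneq V_a$, take a vector
$c^a_K$ with $r$ indeterminate coordinates. Let $R$ be the polynomial ring over $\Z$ in all these indeterminates. Let
$c^a_\emptyset$ be the $a$-th standard basis vector, and set $c^a_{V_a}:=0$. For $J\subseteq V_a$ and $I\subseteq V$, define
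\[
  \Phi^a_J:=\sum_{K\subseteq J}c^a_K\prod_{p\in J\setminus K}x_p,\qquad
  Y_I:=\det\bigl(\Phi^1_{I_1},\dots,\Phi^r_{I_r}\bigr),\qquad
  c:=\sum_{a=1}^r\Phi^a_{V_a}.
\]
Let $S\subseteq R$ be generated by the coordinates of $c$ and of the vectors $c_K^a$, and write
$S[x_I]:=S[x_p\mid p\in I]$. We check the assumptions of Proposition~\ref{prop:crit}.

The passage from the vectors $c^a_J$ to the vectors $\Phi^a_J$, for $\emptyset\neq J\subsetneq V_a$, is a unitriangular
change of variables in $R$. Hence for each nonempty admissible $I$, the element $Y_I$ is the determinant of a square matrix
of distinct indeterminates, and so it is prime. Different sets $I$ involve different collections of indeterminates, so these
primes are not associate. Also, $Y_\emptyset=1$.

The polynomials $\Phi^a_J$ and $Y_I$ have degree at most one in each $x_p$, and
\begin{equation}\label{eq:deriv}
  \frac{\partial\Phi^a_J}{\partial x_p}=\Phi^a_{J\setminus p}\quad(p\in J),\qquad
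  \frac{\partial Y_I}{\partial x_p}=Y_{I\setminus p}\quad(p\in I).
\end{equation}
Thus $Y_{I\cup p}\in x_pY_I+S[x_I]$ for $p\notin I$. Consider a vertex $v$ of $Q$, that is, a chain
$\emptyset=I^0\subset I^1\subset\dots\subset I^n$ of admissible sets with $|I^k|=k$. By induction on $k$,
\begin{equation}\label{eq:flag}
  S[x_{I^k}]\subseteq S[Y_{I^1}^{\pm1},\dots,Y_{I^k}^{\pm1}].
\end{equation}
The set $I:=I^n$ omits one element $p_a$ from each $V_a$. By~\eqref{eq:deriv}, the vector $\sum_ax_{p_a}\Phi^a_{I_a}$
differs from $c$ by a vector over $S[x_I]$. This is a linear system for $x_{p_1},\dots,x_{p_r}$ with determinant $Y_I$, so
$R\subseteq L_v$. The generators of $S$ together with $Y_{I^1},\dots,Y_{I^n}$ are as numerous as the indeterminates of $R$.
They are therefore algebraically independent. This shows that $S$ is a UFD and that condition~\ref{crit:v} holds.

Now let $\sigma$ be the edge of $Q$ obtained by omitting $I^k$ from the chain. Set $I:=I^{k-1}$, and let $I\cup p$ and
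$I\cup q$ be the two sets exchanged along $\sigma$. By~\eqref{eq:deriv}, there are $\alpha,\beta,\gamma\in S[x_I]$ such that
\[
  Y_{I\cup\{p,q\}}=Y_Ix_px_q+\alpha x_p+\beta x_q+\gamma,\qquad
  Y_{I\cup p}=Y_Ix_p+\beta,\qquad Y_{I\cup q}=Y_Ix_q+\alpha.
\]
Consequently,
\[
  Y_{I\cup p}\,Y_{I\cup q}=Y_I\,\bigl(Y_{I\cup\{p,q\}}-\gamma\bigr)+\alpha\beta.
\]
By~\eqref{eq:flag}, we have $S[x_I]\subseteq L_\sigma$, so it suffices to show that $Y_{I\cup\{p,q\}}\in L_\sigma$. For $k<n$,
this holds because $I\cup\{p,q\}=I^{k+1}$. For $k=n$, the set $I$ omits $p$ and $q$ from one block $V_a$, and one element $p_b$
from every other block $V_b$. The $a$-th column of the determinant $Y_{I\cup\{p,q\}}$ is
\[
  \Phi^a_{V_a}=c-\sum_{b\neq a}\Phi^b_{V_b}\ \in\ -\sum_{b\neq a}x_{p_b}\Phi^b_{I_b}+S[x_I]^r.
\]
The vectors $\Phi^b_{I_b}$ are the other columns, so $Y_{I\cup\{p,q\}}\in S[x_I]$. This verifies condition~\ref{crit:e} and
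completes the proof of Theorem~\ref{thm:omni}.\qed

\begin{thebibliography}{MPP25}

\bibitem[BM86]{BM}
Hans-J\"urgen Bandelt and Henry Martyn Mulder.
\newblock Distance-hereditary graphs.
\newblock {\em J. Combin. Theory Ser. B}, 41(2):182--208, 1986.

\bibitem[CD06]{CD}
Michael Carr and Satyan Devadoss.
\newblock Coxeter complexes and graph-associahedra.
\newblock {\em Topology Appl.}, 153(12):2155--2168, 2006.

\bibitem[CFZ02]{CFZ}
Fr\'ed\'eric Chapoton, Sergey Fomin, and Andrei Zelevinsky.
\newblock Polytopal realizations of generalized associahedra.
\newblock {\em Canad. Math. Bull.}, 45(4):537--566, 2002.

\bibitem[FZ03]{FZ}
Sergey Fomin and Andrei Zelevinsky.
\newblock Cluster algebras. II. Finite type classification.
\newblock {\em Invent. Math.}, 154(1):63--121, 2003.

\bibitem[Gal24]{Gal}
Pavel Galashin.
\newblock $P$-associahedra.
\newblock {\em Selecta Math. (N.S.)}, 30, 2024. arXiv:2110.07257.

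\bibitem[GLS13]{GLS}
Christof Geiss, Bernard Leclerc, and Jan Schr\"oer.
\newblock Factorial cluster algebras.
\newblock {\em Doc. Math.}, 18:249--274, 2013.

\bibitem[GP12]{GP}
Emeric Gioan and Christophe Paul.
\newblock Split decomposition and graph-labelled trees: characterizations and fully
  dynamic algorithms for totally decomposable graphs.
\newblock {\em Discrete Appl. Math.}, 160(6):708--733, 2012.

\bibitem[LA22]{LA}
Guillaume Laplante-Anfossi.
\newblock The diagonal of the operahedra.
\newblock {\em Adv. Math.}, 405, 2022.

\bibitem[LP16a]{LP}
Thomas Lam and Pavlo Pylyavskyy.
\newblock Laurent phenomenon algebras.
\newblock {\em Camb. J. Math.}, 4(1):121--162, 2016.

\bibitem[LP16b]{LPlin}
Thomas Lam and Pavlo Pylyavskyy.
\newblock Linear Laurent phenomenon algebras.
\newblock {\em Int. Math. Res. Not. IMRN}, (10):3163--3203, 2016.

\bibitem[MPP25]{MPP}
Chiara Mantovani, Arnau Padrol, and Vincent Pilaud.
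\newblock Facial nested complexes and acyclonestohedra.
\newblock arXiv:2509.15914, 2025.

\bibitem[NS23]{NS}
Son Nguyen and Andrew Sack.
\newblock The poset associahedron $f$-vector is a comparability invariant.
\newblock arXiv:2310.00157, 2023.

\bibitem[Sac23]{Sack}
Andrew Sack.
\newblock A realization of poset associahedra.
\newblock arXiv:2301.11449, 2023.

\end{thebibliography}

\end{document}
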